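\documentclass[a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\HH{\mathcal{H}^{d-1}}
\def\CA{\mathcal{CA}}
\def\loc{\mathrm{loc}}
\def\Div{\textup{div}\,}
\def\eps{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\subset}{\subseteq}

\begin{document}

\title{A short proof of the strict convexity and differentiability properties of the stable norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chambolle, Goldman and Novaga on the stable norm of a periodic elliptic surface energy. The theorem says that the unit ball is strictly convex, and that corners occur exactly at those directions which satisfy a rational relation and whose lamination by plane-like minimizers has a gap. The proof uses neither regularity theory for minimal boundaries, nor the maximum principle, nor heteroclinic surfaces.
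\end{abstract}

\section{Introduction}

Consider the surface energy
\[
\int_{\partial^*E}F(x,\nu^E)\,d\HH ,
\]
where $F$ is periodic in $x$, and one-homogeneous and elliptic in $\nu$. Caffarelli and de la Llave \cite{CDLL} constructed, for each $p\neq0$, minimizers whose boundaries stay at bounded distance from the hyperplane $p^\perp$. Their average energy defines the stable norm $\phi(p)$. Let $V^r(p)$ be the span of the integer vectors orthogonal to $p$. Chambolle, Goldman and Novaga \cite[Theorem 5.1]{CGN} proved the following:
\begin{itemize}
\item $\phi^2$ is strictly convex.
\item $\phi$ is differentiable at $p$ if $V^r(p)=\{0\}$, or if the plane-like minimizers with the strong Birkhoff property foliate the space.
\item If these minimizers leave a gap, then $\partial\phi(p)$ has the dimension of $V^r(p)$, and the directions of differentiability are exactly those orthogonal to $V^r(p)$.
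\end{itemize}
We reprove all of this, in every dimension (Theorem \ref{main}).

Two parts of the proof in \cite{CGN} are heavy. The first is the ordering of calibrated sets, which rests on the partial regularity theorem of Almgren, Schoen and Simon \cite{ASS} and on Hopf's lemma. We replace it with a direct estimate. Mollifying a calibrated set at scale $\eps$ costs only $O(\eps^2)$. For two sets with a common calibration, this forces the Jacobian of the pair of mollifications to tend to zero on a suitable range of values. If the sets crossed, a degree argument would bound that Jacobian from below (Theorem \ref{nocross}). This one fact gives strict convexity, the ordering of the minimizers, and the connectedness of the gaps.

The second is the production of corners. In \cite{CGN} one builds heteroclinic surfaces in a gap, computes fluxes across them, and proves bounds that are uniform in the direction. Here we lower $F$ slightly near a closed curve in the gap. By compactness the minimizers stay away from the curve, so $\phi(p)$ does not decrease. A calibration for the lowered integrand then has room for a small circulation along the curve, in either sense. This gives a segment in $\partial\phi(p)$ (Proposition \ref{corner}).

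The nonparametric theory is due to Moser \cite{Moser}, Bangert \cite{Bangert} and Senn \cite{Senn1,Senn2}. For Riemannian metrics, differentiability was studied by Auer and Bangert \cite{AB} and by Junginger-Gestrich \cite{JG}; see \cite{Nguyen} for a recent application. Backus \cite{Backus} treats strict convexity on Riemannian manifolds of dimension at most seven by means of smooth minimal laminations.

We borrow several ideas. The framework of cell formula and calibrations comes from \cite{CT,CGN}. Propositions \ref{agree} and \ref{diff} follow the plan of \cite{AB,CGN}: calibrations agree on the lamination, and one integrates by parts in the gaps. Theorem \ref{calibrall} is also in \cite{CGN}, and our proof is a shortened form of theirs. Lemma \ref{planelike} goes back to \cite{CDLL}. The comparison with cut-off translations in Lemma \ref{quadratic} is a device used by Savin and Valdinoci \cite{SV} for nonlocal minimal cones. Finally, the construction of corners is a codimension-one analogue of Massart's observation \cite{Massart} that closed one-forms supported off the Aubry set generate flats of Mather's $\alpha$-function. All these statements are proved below in the form we need. Apart from the cell formula, we quote only textbook results.

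Section \ref{secnot} fixes the setting and Section \ref{secA} contains two standard facts on minimizers. In Section \ref{seccal} we study calibrations, prove that calibrated sets do not cross, and describe the gaps. The theorem is stated and proved in Section \ref{secmain}.

\section{Notation and main assumptions}\label{secnot}

\subsection{Basic notation}
Let $d\ge2$, $Q=[0,1)^d$ and $\T=\R^d/\Z^d$. For $p\in\R^d\setminus\{0\}$ we put
\[
\Gamma(p):=\{k\in\Z^d: p\cdot k=0\},\qquad V^r(p):=\textup{Span}_\R\,\Gamma(p),
\]
and we call $p$ totally irrational if $\Gamma(p)=\{0\}$. For a measurable set $E$, we denote by $\partial E$ the set of points $x$ such that $0<|E\cap B_r(x)|<|B_r|$ for all $r>0$. We call $E$ nontrivial if neither $E$ nor its complement is negligible, that is, if $\partial E\ne\emptyset$.

We fix $\rho\in C_c^\infty(B_1)$ with $\rho\ge0$, $\int\rho=1$ and $\rho>0$ on $\overline{B_{1/2}}$, and we write $\rho_\eps=\eps^{-d}\rho(\cdot/\eps)$. The letters $c,C$ denote positive constants which may change from line to line.

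\subsection{Anisotropies and BV functions}
The integrand $F(x,\nu)$ is $\Z^d$-periodic in $x$, positively one-homogeneous in $\nu$, and of class $C^2$ on $\R^d\times(\R^d\setminus\{0\})$. We assume that for some $c_0,\lambda>0$
\begin{equation}\label{hyp}
c_0|\nu|\le F(x,\nu)\le c_0^{-1}|\nu|,\qquad F(x,\cdot)-\lambda|\cdot|\ \text{ is convex.}
\end{equation}
We do not assume that $F$ is even. This is the setting of \cite[Theorem 5.1]{CGN}, with $C^2$ in place of $C^{2,\alpha}$. (The volume term allowed in \cite{CGN} is absorbed into $F$ before that theorem is stated.)

For $w\in BV_\loc(\R^d)$, let $F(x,Dw)$ be the measure $F(x,Dw/|Dw|)\,|Dw|$. For a set $E$ of locally finite perimeter, $\partial^*E$ is the reduced boundary and $\nu^E$ the inner normal. Besides $BV$ compactness and the isoperimetric inequalities, we use the following facts from \cite{AFP,Maggi}.
\begin{itemize}
\item For $0\le\eta\in C_c(\R^d)$, the functional $w\mapsto\int\eta F(x,Dw)$ is convex and lower semicontinuous in $L^1_\loc$. It satisfies the coarea formula
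\[
\int\eta F(x,Dw)=\int_\R dt\int\eta F(x,D\chi_{\{w>t\}}).
\]
\item (Structure theorem.) Let $A_1,A_2$ have locally finite perimeter. For $\HH$-a.e.\ $y\in\partial^*A_1$, as $\eps\to0$, the sets $(A_1-y)/\eps$ converge in $L^1_\loc$ to a half-space $H$, and the sets $(A_2-y)/\eps$ converge to one of $\emptyset$, $\R^d$, $H$, $\R^d\setminus H$. This combines the theorems of De Giorgi and Federer with the locality of approximate tangent planes.
\end{itemize}

\subsection{Plane-like minimizers and the stable norm}

\begin{definition}
Let $E$ have locally finite perimeter and let $p\ne0$.
\begin{itemize}
\item $E$ is a Class A Minimizer if $\int_BF(x,D\chi_E)\le\int_BF(x,D\chi_{E'})$ whenever $B$ is a ball and $E\Delta E'\Subset B$.
\item $E$ is plane-like in the direction $p$ if $\{p\cdot x>M\}\subset E\subset\{p\cdot x>-M\}$ for some $M>0$.
\item $E$ has the strong Birkhoff property in the direction $p$ if $E+k\subset E$ for all $k\in\Z^d$ with $p\cdot k\ge0$. In particular, $E$ is then $\Gamma(p)$-invariant.
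\end{itemize}
We denote by $\CA(p)$ the family of sets having all three properties, and we put
\[
\Lambda(p):=\bigcup_{E\in\CA(p)}\partial E .
\]
\end{definition}

We shall see that $\CA(p)$ is totally ordered by inclusion and that $\Lambda(p)$ is closed. If $\CA(p)$ gives a foliation of $\R^d$, then $\Lambda(p)=\R^d$. The lamination has a gap when $\Lambda(p)\ne\R^d$.

By \cite{CT}, the stable norm is given by the cell formula
\begin{equation}\label{cell}
\phi(p)=\min\Big\{\int_\T F(x,Du)\ :\ u=p\cdot x+v,\ v\in BV(\T)\Big\},
\end{equation}
which may be taken as its definition. The function $\phi$ is convex and positively one-homogeneous, and $\phi(p)\ge c_0|p|$. By a minimizer of \eqref{cell} we mean the function $u$, so that $u(x+k)=u(x)+p\cdot k$ for $k\in\Z^d$.

\section{Properties of Class A Minimizers}\label{secA}

\begin{proposition}\label{density}
There is $\beta=\beta(c_0,d)>0$ such that every Class A Minimizer $E$ satisfies $P(E,B_r(x))\le\beta^{-1}r^{d-1}$ for all $x$ and $r>0$. If $x\in\partial E$, then also
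\[
|E\cap B_r(x)|\ge\beta r^d,\qquad |B_r(x)\setminus E|\ge\beta r^d,\qquad P(E,B_r(x))\ge\beta r^{d-1}.
\]
\end{proposition}

\begin{proof}
Let $m(r)=|E\cap B_r(x)|$. Comparison with $E\setminus B_r(x)$ gives $P(E,B_r(x))\le c_0^{-2}m'(r)$ for a.e.\ $r$, whence the upper bound. The isoperimetric inequality then gives $m^{1-1/d}\le Cm'$. If $x\in\partial E$, then $m>0$, and integration yields $m(r)\ge cr^d$. Comparison with $E\cup B_r(x)$ gives the bound for the complement. The last bound follows from the relative isoperimetric inequality.
\end{proof}

By Lebesgue's density theorem, $\partial E$ is therefore negligible. We identify each Class A Minimizer $E$ with the open set of points $x$ such that $|B_r(x)\setminus E|=0$ for some $r>0$. Then $\partial E$ is its topological boundary, and inclusions between minimizers which hold almost everywhere hold everywhere.

\begin{lemma}\label{planelike}
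A nontrivial Class A Minimizer $E$ with the strong Birkhoff property in the direction $p$ belongs to $\CA(p)$.
\end{lemma}

\begin{proof}
By the Birkhoff property, if $E$ contains a cube $a+Q$, then it contains $\{p\cdot x>p\cdot a+C\}$. If $E$ misses $a+Q$, then it misses $\{p\cdot x<p\cdot a-C\}$. Here $C$ depends only on $p$.

For large $R$, every ball of radius $R$ contains a cube $a+Q$ disjoint from $\partial E$. Otherwise Proposition \ref{density} would give $cR^d\le CR^{d-1}$. Such a cube lies in $E$ or misses $E$. These cubes occur with $p\cdot a$ arbitrarily large and $E\neq\emptyset$, so one of them lies in $E$. They also occur with $p\cdot a$ arbitrarily negative and $E\ne\R^d$, so one of them misses $E$. Hence $E$ is plane-like.
\end{proof}

\section{Calibrations}\label{seccal}

Consider the weakly-$*$ compact set
\[
X:=\{z\in L^\infty(\T;\R^d):\ \Div z=0,\ \ z(x)\cdot\nu\le F(x,\nu)\text{ for a.e. }x\text{ and all }\nu\},
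\]
and write $\bar z:=\int_\T z\,dx$. For $z\in X$ and $w\in BV_\loc(\R^d)$ we define the \emph{defect} $\mu_z(w):=F(x,Dw)-\Div(wz)$. That is,
\[
\int\eta\,d\mu_z(w)=\int\eta F(x,Dw)+\int w\,z\cdot\nabla\eta\,dx\qquad\text{for }\eta\in C_c^\infty(\R^d).
\]
If $w$ is locally Lipschitz, the defect has density $F(x,\nabla w)-z\cdot\nabla w\ge0$. In general, for $\eta\ge0$, Jensen's inequality and the continuity of $F$ give
\[
\limsup_{\eps\to0}\int\eta F(x,\nabla(\rho_\eps*w))\,dx\le\int\eta F(x,Dw).
\]
So $\mu_z(w)$ is always a nonnegative Radon measure. Like the energy, $\int\eta\,d\mu_z(w)$ is convex and lower semicontinuous in $w$.

\begin{definition}
The field $z\in X$ calibrates $w$ if $\mu_z(w)=0$. It calibrates a set $E$ if it calibrates $\chi_E$. We put $X(p):=\{z\in X: p\cdot\bar z=\phi(p)\}$.
\end{definition}

\begin{lemma}\label{basic}
Let $z\in X$.
\begin{itemize}
\item[(a)] If $w'-w$ has compact support in a ball $B$, then
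\[
\mu_z(w')(B)-\mu_z(w)(B)=\int_BF(x,Dw')-\int_BF(x,Dw).
\]
In particular, calibrated sets are Class A Minimizers.
\item[(b)] If $w_n\to w$ in $L^1_\loc$, $z_n\to z$ weakly-$*$ in $X$, and $\mu_{z_n}(w_n)(B)\to0$ for every ball $B$, then $z$ calibrates $w$.
\item[(c)] We have $\mu_z(w)=\int_\R\mu_z(\chi_{\{w>t\}})\,dt$. If $z$ calibrates $w$, then it calibrates $\{w>t\}$ and $\{w\ge t\}$ for every $t$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The measure $\Div((w'-w)z)$ has compact support in $B$ and total mass zero.

(b) For $\eta\ge0$ we have $\int\eta F(x,Dw_n)\to-\int w\,z\cdot\nabla\eta$. Hence $w\in BV_\loc$, and $\mu_z(w)\le0$ by lower semicontinuity.

(c) The identity follows from the coarea formula, the formula $w=\int_\R(\chi_{\{w>t\}}-\chi_{(-\infty,0)}(t))\,dt$, and $\Div z=0$. So if $z$ calibrates $w$, it calibrates almost every level set. The others are monotone limits of these, and (b) applies.
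\end{proof}

\begin{proposition}\label{dual}
We have $q\cdot\bar z\le\phi(q)$ for all $z\in X$ and $q\in\R^d$, and
\[
\partial\phi(p)=\{\bar z: z\in X(p)\}.
\]
Every $z\in X(p)$ calibrates every minimizer $u$ of \eqref{cell}. If $p\neq0$, all the sets $\{u>t\}$ belong to $\CA(p)$.
\end{proposition}

\begin{proof}
Recall that $\xi\in\partial\phi(p)$ if and only if $\xi\cdot p=\phi(p)$ and $\xi\cdot q\le\phi(q)$ for all $q$. Let $z\in X$ and $u=q\cdot x+v$ with $v\in BV(\T)$. Since $\Div(uz)=q\cdot z+\Div(vz)$, the measure $\mu_z(u)$ is periodic, and its mass on $\T$ is $\int_\T F(x,Du)-q\cdot\bar z$. Hence $q\cdot\bar z\le\phi(q)$. It also follows that each $z\in X(p)$ calibrates the minimizers of \eqref{cell} and satisfies $\bar z\in\partial\phi(p)$.

Conversely, let $\xi\in\partial\phi(p)$. Consider the linear form $q+\nabla v\mapsto\xi\cdot q$, where $q\in\R^d$ and $v\in C^\infty(\T)$. It is dominated by the sublinear functional $b\mapsto\int_\T F(x,b)\,dx$ on $L^1(\T;\R^d)$. A dominated extension, given by the Hahn--Banach theorem, is represented by a field $z\in X$ with $\bar z=\xi$.

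In particular $X(p)\neq\emptyset$, so the sets $\{u>t\}$ are calibrated. The identity $\{u>t\}+k=\{u>t+p\cdot k\}$ shows that they are nontrivial and have the strong Birkhoff property. Lemma \ref{planelike} applies.
\end{proof}

\subsection{Calibrated sets do not cross}

\begin{lemma}\label{quadratic}
Let $z\in X$ calibrate $E$ and let $R>0$. Then $\mu_z(\rho_\eps*\chi_E)(B_R)\le C\eps^2$ for small $\eps$, with $C$ independent of $\eps$.
\end{lemma}

\begin{proof}
Take $\eta\in C_c^\infty(B_{R+3})$ with $\eta=1$ on $B_{R+2}$. For small $h\in\R^d$, the map $\Phi_h(x)=x+\eta(x)h$ is a diffeomorphism, and $E_h:=\Phi_h(E)$ coincides with $E+h$ in $B_{R+1}$. By the change of variables formula \cite[Proposition 17.1]{Maggi},
\[
f(h):=\int_{B_{R+3}}F(x,D\chi_{E_h})=\int_{\partial^*E\cap B_{R+3}}F\big(\Phi_h,(\textup{cof}\,\nabla\Phi_h)\nu^E\big)\,d\HH .
\]
Thus $f$ is $C^2$ near $0$. By Lemma \ref{basic}(a), $f(h)-f(0)=\mu_z(\chi_{E_h})(B_{R+3})\ge0$. So $\nabla f(0)=0$, and
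\[
\mu_z(\chi_{E+h})(B_{R+1})\le f(h)-f(0)\le C|h|^2 .
\]
Since $\rho_\eps*\chi_E=\int\rho_\eps(h)\chi_{E+h}\,dh$, the claim follows from the convexity of the defect.
\end{proof}

\begin{theorem}\label{nocross}
Let $z\in X$ calibrate $A_1$ and $A_2$. There is no Lipschitz map $\sigma:[0,1]^2\to\R^d$ such that, for $i=1,2$,
\begin{equation}\label{cross}
\sigma(s)\in A_i\ \text{ if }s_i=1,\qquad \sigma(s)\notin\overline{A_i}\ \text{ if }s_i=0 .
\end{equation}
\end{theorem}

\begin{proof}
Suppose that $\sigma$ exists. Let $L$ be its Lipschitz constant, and let $B_R$ contain the $1$-neighbourhood of its image. Fix a closed disc $K\subset(0,1)^2$ which meets neither diagonal of the square. Omitting the dependence on $\eps$ in $\theta_i$, $a_i$ and $\Theta$, we put
\[
\theta_i:=\rho_\eps*\chi_{A_i},\qquad a_i:=\nabla\theta_i,\qquad\Theta:=(\theta_1,\theta_2),\qquad N_\eps:=B_R\cap\Theta^{-1}(K).
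\]
We estimate $\int_{N_\eps}|a_1\wedge a_2|$ from both sides.

\smallskip
\emph{Step 1: lower bound.} By \eqref{cross} and compactness, there is $r\in(0,1)$ such that $\theta_i(\sigma(s)+y)=s_i$ whenever $s_i\in\{0,1\}$, $|y|<r$ and $\eps<r$. The map $s\mapsto\Theta(\sigma(s)+y)$ thus sends each side of the square into itself. It has degree one, so it covers the square. By the area formula,
\[
|K|\le L^2\int_{[0,1]^2}\big(\chi_{N_\eps}|a_1\wedge a_2|\big)(\sigma(s)+y)\,ds .
\]
Integrating over $y\in B_r$, we obtain
\begin{equation}\label{lower}
|K|\,|B_r|\le L^2\int_{N_\eps}|a_1\wedge a_2|\,dx .
\end{equation}

\emph{Step 2: upper bound.} Let $e:=|a_1|+|a_2|-|a_1+a_2|\ge0$. The function $F(x,\cdot)-\lambda|\cdot|$ is subadditive by \eqref{hyp}, so
\[
\lambda e\le F(x,a_1)+F(x,a_2)-F(x,a_1+a_2)\le\sum_{i=1}^2\big(F(x,a_i)-z\cdot a_i\big).
\]
Lemma \ref{quadratic} gives $\int_{B_R}e\le C\eps^2$. Moreover,
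\[
|a_1||a_2|-a_1\cdot a_2=\tfrac12\,e\,(|a_1|+|a_2|+|a_1+a_2|)\le e\,(|a_1|+|a_2|)
\]
and $|a_i|\le C/\eps$. Hence
\[
|a_1\wedge a_2|^2=|a_1|^2|a_2|^2-(a_1\cdot a_2)^2\le2|a_1||a_2|\,e\,(|a_1|+|a_2|)\le C\eps^{-2}|a_1|\,e .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{upper}
\int_{N_\eps}|a_1\wedge a_2|\,dx\le C\Big(\int_{N_\eps}|a_1|\,dx\Big)^{1/2}.
\end{equation}

\emph{Step 3: the right-hand side of \eqref{upper} tends to zero.} Since $|a_1|\le\rho_\eps*|D\chi_{A_1}|$,
\[
\int_{N_\eps}|a_1|\,dx\le\HH\big(\{y\in\partial^*A_1\cap B_{R+1}:\ B_\eps(y)\cap N_\eps\ne\emptyset\}\big).
\]
By the structure theorem, for $\HH$-a.e.\ $y\in\partial^*A_1$ one of the four functions
\[
\theta_2,\qquad1-\theta_2,\qquad\theta_2-\theta_1,\qquad\theta_1+\theta_2-1
\]
is uniformly $o(1)$ on $B_\eps(y)$ as $\eps\to0$. By the choice of $K$, all four are bounded away from zero on $N_\eps$. So $B_\eps(y)\cap N_\eps=\emptyset$ for small $\eps$. Dominated convergence gives $\int_{N_\eps}|a_1|\to0$, and then \eqref{upper} contradicts \eqref{lower}.
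\end{proof}

To construct maps $\sigma$ as in \eqref{cross}, we need some connectedness.

\begin{lemma}\label{components}
Let $z\in X$ calibrate $A$ and $A'$, and let $W$ be a union of connected components of $A'\setminus\overline A$. Then $z$ calibrates $A\cup W$.
\end{lemma}

\begin{proof}
Let $\theta=\rho_\eps*\chi_A$ and $\theta'=\rho_\eps*\chi_{A'}$. By Proposition \ref{density} there is $c\in(0,1)$, independent of $\eps$, such that $\theta\ge c$ on $\partial A$ and $\theta'\le1-c$ on $\partial A'$. So $\theta'-\theta-1+c\le0$ on $\partial W\subset\partial A\cup\partial A'$. Therefore
\[
w_\eps:=\theta+\chi_W\,(\theta'-\theta-1+c)^+
\]
is Lipschitz, and at almost every point its gradient is $\nabla\theta$ or $\nabla\theta'$. Thus $\mu_z(w_\eps)\le\mu_z(\theta)+\mu_z(\theta')$, which tends to zero on every ball by Lemma \ref{quadratic}. Since $w_\eps\to\chi_A+c\chi_W$ in $L^1_\loc$, we conclude by Lemma \ref{basic}(b) and (c).
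\end{proof}

\begin{proposition}\label{order}
If $z\in X$ calibrates two sets $A_1,A_2$ which are plane-like in the same direction $p$, then $A_1\subset A_2$ or $A_2\subset A_1$.
\end{proposition}

\begin{proof}
Let $M$ be a plane-like constant for both sets. Each component of $A_i$ is calibrated, by Lemma \ref{components} with $A=\emptyset$. By Proposition \ref{density} its volume in large balls $B_r$ is at least $cr^d$, so it does not lie in the slab $\{|p\cdot x|\le M\}$. It therefore meets, and so contains, the half-space $\{p\cdot x>M\}$. Hence $A_i$ is connected. Similarly, Lemma \ref{components} with $A=A_i$ and $A'=\R^d$ shows that the complement of each component of $\R^d\setminus\overline{A_i}$ is calibrated. The same argument shows that $\R^d\setminus\overline{A_i}$ is connected.

If neither inclusion holds, we can choose
\[
\sigma(1,0)\in A_1\setminus\overline{A_2},\quad\sigma(0,1)\in A_2\setminus\overline{A_1},\quad\sigma(1,1)\in A_1\cap A_2,\quad\sigma(0,0)\notin\overline{A_1}\cup\overline{A_2}.
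\]
By connectedness, we can join these points by polygonal paths so that \eqref{cross} holds on the four sides of the square. A Lipschitz extension to the square contradicts Theorem \ref{nocross}.
\end{proof}

\subsection{Calibrations and the Birkhoff property}

From now on $p\ne0$.

\begin{theorem}\label{calibrall}
Every $z\in X(p)$ calibrates every $E\in\CA(p)$. Consequently, $\CA(p)$ is totally ordered by inclusion.
\end{theorem}

\begin{proof}
\emph{Step 1: a comparison inequality.} Let $E'$ be a Class A Minimizer, let $z$ calibrate $A$, and let $\eta\in C_c^\infty(B)$ with $0\le\eta\le1$, where $B$ is a ball. Put $w=(1-\eta)\chi_{E'}+\eta\chi_A$. The sets $\{w>t\}$, $0<t<1$, are compact perturbations of $E'$. So $\mu_z(\chi_{E'})(B)\le\mu_z(w)(B)$ by Lemma \ref{basic}(a) and (c). On the other hand, the product rule gives
\[
\mu_z(w)\le(1-\eta)\mu_z(\chi_{E'})+2c_0^{-1}\chi_{E'\Delta A}|\nabla\eta|\,dx .
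\]
Hence
\begin{equation}\label{compare}
\int\eta\,d\mu_z(\chi_{E'})\le2c_0^{-1}\int_{E'\Delta A}|\nabla\eta|\,dx .
\end{equation}
By lower semicontinuity, \eqref{compare} also holds when $E'$ is an $L^1_\loc$ limit of Class A Minimizers. We shall use it with a function $\eta_R$ such that $\chi_{B_R}\le\eta_R\le\chi_{B_{2R}}$ and $|\nabla\eta_R|\le2/R$.

\smallskip
\emph{Step 2: the function generated by $E$.} Define
\[
u_E(x):=\sup\{p\cdot k:\ k\in\Z^d,\ x\in E+k\}.
\]
Then $u_E-p\cdot x$ is periodic, and it is bounded because $E$ is plane-like. By the Birkhoff property, $\{u_E>t\}=\bigcup_{p\cdot k>t}(E+k)$ is a monotone limit of integer translates of $E$, and
\begin{equation}\label{sandwich}
\{u_E>0\}\subset E\subset\{u_E\ge0\}.
\end{equation}
In particular $u_E\in BV_\loc$, by Proposition \ref{density} and the coarea formula. Let $u$ be a minimizer of \eqref{cell}. We apply \eqref{compare} to $E'=\{u_E>t\}$ and $A=\{u>t\}$ and integrate in $t$. Since $u_E-u$ is periodic, for large $R$ we get
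\[
\mu_z(u_E)(B_R)\le\frac CR\int_{B_{2R}}|u_E-u|\,dx\le CR^{d-1}.
\]
The measure $\mu_z(u_E)$ is periodic, so it vanishes. Thus $z$ calibrates $\{u_E>0\}$.

\smallskip
\emph{Step 3: conclusion.} Let $\kappa=\dim V^r(p)$. For each $y\in Q$, the vectors $k\in\Z^d$ with $u_E(y+k)=0$ lie in a single coset of $\Gamma(p)$. Hence $|\{u_E=0\}\cap B_{2R}|\le CR^\kappa$ for $R\ge1$. By \eqref{sandwich}, and \eqref{compare} with $E'=E$ and $A=\{u_E>0\}$,
\[
\mu_z(\chi_E)(B_R)\le CR^{\kappa-1}.
\]
But $\mu_z(\chi_E)$ is $\Gamma(p)$-invariant. If it were nonzero, the left-hand side would be at least $cR^\kappa$ for large $R$. So $z$ calibrates $E$. The ordering follows from Proposition \ref{order}.
\end{proof}

\subsection{Gaps}

If $a\in C^\infty(\T)$ and $1/2\le a\le1$, then $aF$ satisfies our assumptions with constants $c_0/2$ and $\lambda/2$. We denote by $\Lambda_a(p)$ the set $\Lambda(p)$ for this integrand.

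\begin{proposition}\label{usc}
Let $a_n$ be such functions, converging uniformly to $1$. If $x_n\in\Lambda_{a_n}(p)$ and $x_n\to x_0$, then $x_0\in\Lambda(p)$. In particular, $\Lambda(p)$ is closed.
\end{proposition}

\begin{proof}
Let $x_n\in\partial E_n$, where $E_n$ belongs to the family $\CA(p)$ for $a_nF$. By Theorem \ref{calibrall}, $E_n$ is calibrated for $a_nF$ by some $z_n$. Since $a_n\le1$ we have $z_n\in X$, and the defect with respect to $F$ is
\[
\mu_{z_n}(\chi_{E_n})=(1-a_n)F(x,D\chi_{E_n}).
\]
The estimates of Proposition \ref{density} are uniform in $n$. So this defect tends to zero on every ball, and along a subsequence $E_n\to E$ in $L^1_\loc$, with $x_0\in\partial E$. We may also assume that $z_n$ converges weakly-$*$. By Lemma \ref{basic}, $E$ is a Class A Minimizer for $F$. It inherits the strong Birkhoff property, so $E\in\CA(p)$ by Lemma \ref{planelike}.
\end{proof}

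By Proposition \ref{dual} and the coarea formula, every minimizer $u$ of \eqref{cell} satisfies
\begin{equation}\label{support}
|Du|\big(\R^d\setminus\Lambda(p)\big)=0 .
\end{equation}

\begin{proposition}\label{loop}
If $x_0\notin\Lambda(p)$ and $k\in\Gamma(p)$, then $x_0$ and $x_0+k$ are joined by a smooth curve in $\R^d\setminus\Lambda(p)$.
\end{proposition}

\begin{proof}
Let $B$ be a ball around $x_0$ disjoint from $\Lambda(p)$. Each $E\in\CA(p)$ either contains $B$ or misses it, and both cases occur, as one sees by taking integer translates. Let $E^+$ be the intersection of the sets of the first kind and $E^-$ the union of the sets of the second kind.

The family $\CA(p)$ is totally ordered. Up to null sets, $E^+$ and $E^-$ are therefore limits of monotone sequences in $\CA(p)$; for $E^+$, apply Lindel\"of's theorem to the open sets $\R^d\setminus\overline E$, and for $E^-$ to the sets $E$. They are thus $\Gamma(p)$-invariant and calibrated by any $z\in X(p)$, and we pass to their open representatives. They are plane-like, since they lie between a set of the second kind and a set of the first kind.

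The open set $G:=E^+\setminus\overline{E^-}$ is $\Gamma(p)$-invariant and contains $B$. It misses $\Lambda(p)$, because each $E\in\CA(p)$ satisfies $E^+\subset E$ or $E\subset E^-$. Suppose that $G$ has two distinct components $W_1,W_2$. By Lemma \ref{components}, the plane-like sets $E^-\cup W_1$ and $E^-\cup W_2$ are calibrated by $z$. Neither contains the other, contrary to Proposition \ref{order}. So $G$ is connected, and it contains both $x_0$ and $x_0+k$.
\end{proof}

\section{Differentiability and strict convexity of $\phi$}\label{secmain}

\begin{theorem}\label{main}
Let $F$ be as in Section \ref{secnot} and let $p\in\R^d\setminus\{0\}$. Then:
\begin{itemize}
\item $\phi^2$ is strictly convex;
\item $\phi$ is differentiable at $p$ when $p$ is totally irrational;
\item $\phi$ is differentiable at $p$ when $\Lambda(p)=\R^d$, in particular when $\CA(p)$ gives a foliation of $\R^d$;
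\item when the lamination has a gap, the affine hull of $\partial\phi(p)$ is a translate of $V^r(p)$. Thus $\dim\partial\phi(p)=\dim V^r(p)$, and $\phi$ is differentiable at $p$ in a direction $q$ if and only if $q\in(V^r(p))^\perp$.
\end{itemize}
\end{theorem}

\subsection{Strict convexity}

\begin{proposition}\label{convex}
If $p_1,p_2$ are linearly independent, then $\phi(p_1+p_2)<\phi(p_1)+\phi(p_2)$. Consequently, $\phi^2$ is strictly convex.
\end{proposition}

\begin{proof}
Suppose that equality holds, and let $z\in X(p_1+p_2)$. The inequalities $p_i\cdot\bar z\le\phi(p_i)$ add up to an equality, so $z\in X(p_1)\cap X(p_2)$. By Proposition \ref{dual}, $z$ calibrates a set $A_1\in\CA(p_1)$ and a set $A_2\in\CA(p_2)$. For large $M$, an affine map $\sigma$ with $p_i\cdot\sigma(s)=M(2s_i-1)$ satisfies \eqref{cross}. This contradicts Theorem \ref{nocross}.

It follows that $\phi^2$ is strictly convex on every line which misses the origin. On lines through the origin it is strictly convex because $\phi$ is one-homogeneous and positive away from $0$.
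\end{proof}

\subsection{Differentiability of $\phi$}

\begin{proposition}\label{agree}
Any two fields $z,z'\in X(p)$ agree almost everywhere on $\Lambda(p)$.
\end{proposition}

\begin{proof}
Let $y$ be a Lebesgue point of both fields, with $y\in\partial E$ for some $E\in\CA(p)$. Put $\eta_\eps=\eps\rho_\eps(\cdot-y)$ and
\[
n_\eps:=\int\eta_\eps\,D\chi_E=-\int_E\nabla\eta_\eps\,dx .
\]
By Proposition \ref{density}, $c\le\int\eta_\eps|D\chi_E|\le C$. So $n_\eps\to n$ along a sequence $\eps\to0$, chosen independently of $z$ and $z'$. Since $z$ calibrates $E$ and $|\nabla\eta_\eps|\le C\eps^{-d}\chi_{B_\eps(y)}$,
\[
\int\eta_\eps F(x,D\chi_E)=-\int_Ez\cdot\nabla\eta_\eps\,dx=z(y)\cdot n_\eps+o(1).
\]
The left-hand side is at least $c_0c$, so $n\neq0$. By Jensen's inequality and the continuity of $F$, it is also at least $F(y,n_\eps)-o(1)$, so $F(y,n)\le z(y)\cdot n$. The function $\nu\mapsto F(y,\nu)-z(y)\cdot\nu$ is nonnegative, since $y$ is a Lebesgue point. It therefore has a minimum at $n$, and $z(y)=\nabla_\nu F(y,n)$. The same holds for $z'(y)$.
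\end{proof}

\begin{proposition}\label{diff}
If $z,z'\in X(p)$, then $\bar z-\bar z'\in V^r(p)$.
\end{proposition}

\begin{proof}
Let $\zeta=z-z'$, and let $u$ be a minimizer of \eqref{cell}. By \eqref{support}, we may take $u$ constant on each component of $\R^d\setminus\Lambda(p)$. So only countably many of the sets $P_t:=\{x\notin\Lambda(p):u(x)=t\}$ are nonempty. By Proposition \ref{agree},
\[
\chi_{P_t}\zeta=\chi_{\{u\ge t\}}\zeta-\chi_{\{u>t\}}\zeta\quad\text{a.e.}
\]
Both $z$ and $z'$ calibrate $\{u\ge t\}$ and $\{u>t\}$, so $\Div(\chi_{P_t}\zeta)=0$.

We have $P_t+k=P_{t+p\cdot k}$ for $k\in\Z^d$. Hence the subset $P_t/\Gamma(p)$ of the cylinder $\R^d/\Gamma(p)$ projects injectively into $\T$, and has finite volume. Choosing one $t$ in each class modulo $p\cdot\Z^d$, we obtain projections which partition $(\R^d\setminus\Lambda(p))/\Z^d$.

Let $q\perp V^r(p)$. Take $f\in C_c^\infty((V^r(p))^\perp)$ with $\nabla f(0)=q$, and extend it to be constant along $V^r(p)$. Then $Rf(\cdot/R)$ is a compactly supported test function on the cylinder. By dominated convergence,
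\[
0=\int_{P_t/\Gamma(p)}\zeta\cdot(\nabla f)(x/R)\,dx\ \longrightarrow\ \int_{P_t/\Gamma(p)}\zeta\cdot q\,dx\qquad\text{as }R\to\infty .
\]
Summing over the chosen values of $t$, and using $\zeta=0$ a.e.\ on $\Lambda(p)$, we get $(\bar z-\bar z')\cdot q=0$.
\end{proof}

\begin{proposition}\label{corner}
If $\Lambda(p)\ne\R^d$, then for every $k\in\Gamma(p)\setminus\{0\}$ the set $\partial\phi(p)$ contains a nondegenerate segment parallel to $k$.
\end{proposition}

\begin{proof}
Fix $x_0\notin\Lambda(p)$, and let $\gamma:[0,1]\to\R^d\setminus\Lambda(p)$ be the curve from $x_0$ to $x_0+k$ given by Proposition \ref{loop}. The field
\[
\zeta(x):=\sum_{j\in\Z^d}\int_0^1\rho_r(x+j-\gamma(s))\,\gamma'(s)\,ds
\]
is smooth and periodic, and has mean $k$. It is divergence free, because $\gamma$ closes up in $\T$. For small $r$ its support misses the closed periodic set $\Lambda(p)$. Choose $\psi\in C^\infty(\T;[0,1])$ equal to $1$ on the support of $\zeta$, and with support disjoint from $\Lambda(p)$.

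By Proposition \ref{usc} and the compactness of $\T$, there is $\delta\in(0,1/2)$ such that $\Lambda_{1-\delta\psi}(p)$ misses the support of $\psi$. Let $F_\delta:=(1-\delta\psi)F$. Let $u_\delta$ be a minimizer of \eqref{cell} for $F_\delta$, and let $z$ belong to the set $X(p)$ for $F_\delta$. By \eqref{support} applied to $F_\delta$, we have $\psi\,|Du_\delta|=0$. Hence
\[
p\cdot\bar z=\int_\T F_\delta(x,Du_\delta)=\int_\T F(x,Du_\delta)\ge\phi(p).
\]
Now $z\cdot\nu\le F(x,\nu)$ a.e., and $z\cdot\nu\le F(x,\nu)-\delta c_0|\nu|$ a.e.\ on the support of $\zeta$. So $z+t\zeta\in X$ whenever $|t|\,\|\zeta\|_\infty\le\delta c_0$. The mean of this field is $\bar z+tk$, and
\[
p\cdot(\bar z+tk)=p\cdot\bar z\ge\phi(p).
\]
By Proposition \ref{dual} equality holds, and $\bar z+tk\in\partial\phi(p)$ for all such $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Strict convexity is Proposition \ref{convex}. By Propositions \ref{dual} and \ref{diff}, $\partial\phi(p)$ lies in a translate of $V^r(p)$. It is thus a single point if $p$ is totally irrational. By Proposition \ref{agree}, it is also a single point if $\Lambda(p)=\R^d$. In both cases $\phi$ is differentiable at $p$.

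If there is a gap, Proposition \ref{corner} shows that the affine hull of $\partial\phi(p)$ is a whole translate of $V^r(p)$. Finally, the one-sided derivatives of $t\mapsto\phi(p+tq)$ at $0$ are the maximum and the minimum of $\xi\cdot q$ over $\xi\in\partial\phi(p)$. They coincide exactly when $q\perp V^r(p)$.
\end{proof}

\end{document}
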